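# A Snaith theorem for Hermitian K-theory over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Röndigs showed that the motivic Hermitian K-theory spectrum $KQ$ is built from the infinite quaternionic Grassmannian over any base. We show that forms of rank two suffice: $KQ$ is obtained from the suspension spectrum of the stack of binary quadratic forms by inverting one self-map of degree $(8,4)$. The product on $KQ$ is induced by Gauss composition. As a consequence, $KQ$ is a sequential colimit of shifted quaternionic projective spaces. The prime 2 need not be invertible.

## 1. Introduction

Let $KQ$ be the Hermitian K-theory spectrum of Calmès, Harpaz and Nardin [CHN]. The best geometric description that I know over an arbitrary qcqs scheme is the theorem of Kumar and Röndigs [KR], which builds on [Ku]:

$$\Sigma^{4,2}KQ\simeq \operatorname{colim}_n\ \Sigma^{-8n,-4n}\Sigma^\infty(\mathbb Z\times HGr).\tag{1}$$

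It is an equivalence of spectra, with no multiplicative statement, and it is the geometric input for the computations in [KRØ]. With 2 invertible, Grassmannian models are due to Panin–Walter [PW3] and Schlichting–Tripathi [ST], and a model by Gorenstein algebras is given in [HJNY]. Hoyois and Land [HL] construct a non-$\mathbb A^1$-invariant refinement of $KQ$.

All these descriptions use objects of unbounded rank. For algebraic K-theory, Snaith's theorem [Sn] and its motivic form $KGL\simeq\Sigma^\infty_+\mathbb P^\infty[\beta^{-1}]$ [GS, SØ] reduce the Grassmannian model to rank one. For Real versions in topology, see [QZ]. To my knowledge, no such theorem was known for $KQ$, even over a field.

Let $BO_2$ be the stack of nondegenerate binary quadratic forms. Let $BN$ be the étale classifying stack of the normalizer $N$ of the diagonal torus in $SL_2$. In §3 we construct explicit self-maps $b$ of degree $(8,4)$ of $\Sigma^\infty_+BO_2$ and $\Sigma^\infty_+BN$ in $SH(\mathbb Z)$.

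**Theorem A.** Over every qcqs scheme,
$$\Sigma^\infty_+BO_2[b^{-1}]\simeq KQ,\qquad \Sigma^\infty_+BN[b^{-1}]\simeq\Sigma^{4,2}KQ .$$

**Theorem B.** Over every qcqs scheme $S$:

1. There are integers $n_j,m_j\ge0$, independent of $S$, such that $\Sigma^{4,2}KQ\simeq\operatorname{colim}_j\Sigma^{-8n_j,-4n_j}\Sigma^\infty HP^{m_j}$.
2. If $S$ has characteristic 2, then $\Sigma^{4,2}KQ\simeq\Sigma^\infty HP^\infty[b^{-1}]$ for a self-map $b$ of degree $(8,4)$. The same holds for every $S$ after inverting $\eta$.

Let $\mathcal B=B_{\text{ét}}(\mathbb Z/2)$, with structure map $p:\mathcal B\to\operatorname{Spec}\mathbb Z$. Gauss composition makes $BO_2$ a commutative group stack over $\mathcal B$. Its relative suspension spectrum $\mathcal A^+\in SH(\mathcal B)$ is therefore an $E_\infty$-ring, and $b$ comes from an element of this ring.

**Theorem C.** Over $\mathbb Z$, the norm map $\Sigma^\infty_+BO_2[b^{-1}]\to p_*(\mathcal A^+[b^{-1}])$ is an equivalence. The resulting equivalence from $KQ$ to the $E_\infty$-ring $p_*(\mathcal A^+[b^{-1}])$ is an isomorphism of ring objects in the homotopy category.

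The proofs use (1) as an input. I do not compare the two $E_\infty$-structures, and I do not know whether Theorem B(2) holds over $\mathbb Z$ without inverting $\eta$.

Several ideas are borrowed. That inverting a Bott element creates an orientation is the idea of [GS, SØ]. The use of transfers goes back to the Segal–Becker splitting; see [Sc]. The use of additive operations follows Riou [Ri].

## 2. Conventions and cited results

We work over $\mathbb Z$ unless stated otherwise. Theorems A and B follow over other bases by pullback.

Write $T=S^{2,1}$ and $\mathbf{KSp}=T^2\wedge KQ$, and abbreviate $F^{0,0}$ to $F^0$. We omit $\Sigma^\infty$ and regard a pointed space $X$ as the fibre of $X_+\to\mathbf 1$. The trivial symplectic plane $H$ is the base point of $BSL_2\simeq HP^\infty$, and $U$ is the universal symplectic plane.

**Stacks.** Our stacks are quotients of smooth schemes by groups whose torsors are Zariski-locally trivial. So $\mathcal X_+$ is computed by a bar construction and commutes with base change. We put $SH(\mathcal X)=\lim_{X\to\mathcal X}SH(X)$. For smooth $f$, the functor $f^*$ has a left adjoint $f_\#$ satisfying base change and the projection formula [KhR]. An object is zero if its pullbacks to fields are zero [BH, Prop. B.3].

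If $q_\#\mathbf 1$ is dualizable, the *transfer* $\mathrm{tr}_q:\mathbf 1\to q_\#\mathbf 1$ is the trace of the diagonal of $q_\#\mathbf 1$. It commutes with base change.

We use the following known results.

**(I1)** [Mo] Over a field $k$, we have $\pi_{n+i,n}\mathbf 1=0$ for $i<0$ and $\pi_{-n,-n}\mathbf 1=K_n^{MW}(k)$. The kernel of $\eta$ on $GW(k)$ is $\mathbb Zh$, where $h=1+\langle-1\rangle$. The reduced diagonal of $\mathbb G_m$ is $[-1]$. The switch on $\mathbb G_m\wedge\mathbb G_m$ is $-\langle-1\rangle$, and this element fixes $[-1]$.

**(I2)** [PW1; PW2, Thm 1.1] A commutative ring spectrum $F$ is symplectically oriented if there is a class $\xi\in\tilde F^{4,2}(BSL_2)$ restricting to a unit on $HP^1\simeq T^2$. Then
$$F\wedge BSL_{2+}\simeq\bigoplus_{j\ge0}T^{2j}\wedge F,\qquad F^{**}(BSL_2)=F^{**}[[\xi]].$$
Moreover $F^{**}(BSp_{2n})=F^{**}(BSL_2^n)^{\Sigma_n}$, and $F^{**}(HGr)$ is the limit of these groups. The same holds for $F$-modules, as one sees from trivial square-zero extensions.

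**(I3)** [CHN, KR, KRØ] The ring $KQ$ is stable under base change and symplectically oriented. It has a unit $\alpha\in\pi_{8,4}$, and $KQ/\eta\simeq KGL$. Over $\mathbb Z$:

- $\pi_{0,0}KQ=\mathbb Z\oplus\mathbb Z\langle-1\rangle$, and this group comes from the sphere.
- $\pi_{4,2}KQ=\mathbb Z$, and this group injects into $\pi_{4,2}KGL$.
- The groups $\pi_{4i+1,2i}KQ$ are finite.

Symplectic bundles have classes $[V]\in KQ^{4,2}$, with $[V_1\otimes V_2\otimes V_3]=\alpha[V_1][V_2][V_3]$. The real realization of $KQ$ is $KO[1/2]$ [BHo].

**(I4)** [Ku, KR] This is the precise form of (1). The space $G=\mathbb Z\times HGr$ is the motivic localization of the K-theory space of symplectic bundles. The structure map $\sigma:T^4\wedge G=HP^1\wedge HP^1\wedge G\to G$ is the tensor product with $(U_1-H)(U_2-H)$. The maps $\iota_n:T^{-4n}\wedge G\to\mathbf{KSp}$ exhibiting the colimit (1) are the tautological class $[-]$ multiplied by units $c_n$.

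We identify $HP^1\to BSL_2$ with the clutching map $\Sigma SL_2\to BSL_2$, as follows. The $SL_2$-torsor over $HP^1$ consists of quadruples of covectors with $a_1\wedge a_2+a_3\wedge a_4=1$. The map $(a_1,a_3)$ makes it an equivariant affine bundle over $(\mathbb A^2\times\mathbb A^2)\smallsetminus0$, which is equivariantly the join $SL_2*SL_2$.

**Additive classes.** Let $F$ be a module over a symplectically oriented ring. By (I2), each $\phi\in F^{**}(BSL_2)$ extends uniquely to an additive characteristic class $V\mapsto\phi(V)$ of virtual symplectic bundles. This defines $\hat\phi\in\tilde F^{**}(G)$, naturally in the spectrum $F$. Put
$$\bar\phi=\phi-\phi(H),\qquad D\phi=\phi\big((U_1-H)(U_2-H)U\big)\in \tilde F^{**}(T^4\wedge BSL_{2+}).$$

**Lemma 2.1.** For every $\psi\in\tilde F^{**}(G)$, the class $\psi\sigma$ is additive. In particular $\hat\phi\sigma=\widehat{D\phi}$.

*Proof.* For a virtual bundle $V$ on a smooth affine scheme $X$, the element $\sigma(V)\in[T^4\wedge X_+,G]$ is additive in $V$. By Eckmann–Hilton, the sum in this group is also given by a suspension coordinate of $T^4$. So $\psi$ preserves it. ∎

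Write $\phi_n=c_n[U]$, so that $\iota_n=\hat\phi_n$ and $D\phi_{n+1}=\phi_n$. Let $e$ be the restriction of $[U]-[H]$ to $T^2$. Then $c_n=\alpha e^2c_{n+1}$, so $e$ is a unit. We rescale (1) so that $c_0=e^{-1}$. This gives

$$\bar\phi_0|_{T^2}=1,\qquad \phi_l(V_1)\phi_m(V_2)\phi_n(V_3)=\phi_{l+m+n+1}(V_1\otimes V_2\otimes V_3).\tag{2}$$

## 3. Hermitian lines and the Bott element

The stack $\mathcal B$ classifies quadratic étale algebras $K$, with involution $a\mapsto\bar a$. Let $\mathcal P^\pm\to\mathcal B$ classify invertible $K$-modules $L$ with a perfect $\pm$-hermitian form. Tensor product over $K$ makes $\mathcal P=\mathcal P^+\sqcup\mathcal P^-$ a $\mathbb Z/2$-graded commutative group stack over $\mathcal B$. The inverse of $L$ is its conjugate $\bar L$.

Étale locally, all objects of $\mathcal P^\pm$ are isomorphic to the split one. Its automorphism group is $O_2$ for $\mathcal P^+$ and $N$ for $\mathcal P^-$. Thus $\mathcal P^+=BO_2$ and $\mathcal P^-=BN$.

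Let $\pi L$ be the underlying rank two bundle of $L$, equipped with the trace of the hermitian form. Then $\pi\bar L=\pi L$. The identity $\mathrm{Tr}(a)\mathrm{Tr}(a')=\mathrm{Tr}(aa')+\mathrm{Tr}(\bar aa')$ gives

$$\pi L_1\otimes\pi L_2\cong\pi(L_1L_2)\perp\pi(\bar L_1L_2).\tag{3}$$

For $L\in\mathcal P^-$ the trace form is alternating, so we get a map
$$q=(\pi,\mathrm{pr}):\mathcal P^-\to BSL_2\times\mathcal B .$$
The adjoint of an endomorphism of a symplectic plane is its adjugate. Hence the fibre of $q$ over $(U,K)$ is the scheme of invertible $K$-module structures on $U$.

Let $Q\to\mathcal B$ be the fibre over $H$. Zariski locally $K=\mathcal O[z]/(f)$. Then $Q$ is the scheme of $2\times2$ matrices $(x_{ij})$ with characteristic polynomial $f$, that is,
$$Q=\{x_{12}x_{21}=-f(x_{11})\}.$$
Put $Y=\operatorname{Spec}K$. The locus $x_{21}\neq0$ is $\mathbb G_m\times\mathbb A^1$, and the divisor $x_{21}=0$ is $Y\times\mathbb A^1$. So, locally, purity gives a cofibre sequence

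$$\mathbb G_{m+}\to Q_+\to T\wedge Y_+ .\tag{4}$$

Therefore $q_\#\mathbf 1$ is dualizable.

Let $\mathcal A=\mathcal A^+\oplus\mathcal A^-\in SH(\mathcal B)$ be the relative suspension spectrum of $\mathcal P$. It is an augmented $E_\infty$-ring, with $p_\#\mathcal A^+=BO_{2+}$ and $p_\#\mathcal A^-=BN_+$. The transfer of $q$ gives a map in $SH(\mathcal B)$,
$$\theta:BSL_{2+}\to\mathcal A^- .$$

**Definition.** Let $\gamma:T^2\to\mathcal A^-$ be the restriction of $\theta$ to $HP^1$. Put
$$b=\gamma^2,\qquad\mathcal E=\mathcal A[b^{-1}],\qquad E=p_\#\mathcal E,\qquad\Lambda=p_*\mathcal E .$$

The last three objects are $\mathbb Z/2$-graded, and $E$ is a module over the $E_\infty$-ring $\Lambda$. The telescopes in Theorem A are $E^+$ and $E^-$, and $\gamma$ gives an equivalence $T^2\wedge E^+\simeq E^-$.

By (I2), the class $\gamma^{-1}\bar\theta$ is a symplectic orientation of $\Lambda$. In particular

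$$\mathcal E^0(BSL_2\times\mathcal B)=\Lambda^0[[\bar\theta]].\tag{5}$$

For a quadratic étale algebra $K$ over a field $k$, let $\mathcal C_K$ be the quotient of $SH(k)$ by the localizing tensor ideal generated by $Y_+$. We call the following categories *test categories*. Each receives a symmetric monoidal colimit-preserving functor from $SH(\mathcal B)$.

- **(a)** $SH(k)$, with $K=k\times k$. Here $Q\simeq\mathbb P^1$, by taking the first eigenline.
- **(b)** $\mathcal C_K$, for any $K/k$. Here $\mathbb G_{m+}\simeq Q_+$, by (4).

**Lemma 3.1.** An object $W\in SH(\mathcal B)$ that vanishes in all test categories is zero.

*Proof.* Pull back to a point $K/k$. Since $K$ splits over $Y$, case (a) gives $Y_+\wedge W=0$. As $Y_+$ is self-dual, $W$ is right orthogonal to the ideal generated by $Y_+$. By (b), $W$ also lies in that ideal. ∎

Let $J$ be the fibre of $Q_+\to\mathbf 1$. It is dualizable, and it becomes $T$ or $\mathbb G_m$ in the test categories. Applying Lemma 3.1 to the cone of the evaluation map shows that $J$ is invertible (compare [Hu]). Since $U$ is locally trivial, the fibre $J_U$ of $q_\#\mathbf 1\to\mathbf 1$ is invertible too.

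**Lemma 3.2.** Let $c:T^2\to\mathbf 1$ be the augmentation of $\gamma$. Then $\mathbf 1[c^{-1}]=0$ in $SH(\mathcal B)$. In particular $c$ is nilpotent over every field.

*Proof.* Put $F=p_*(\mathbf 1[c^{-1}])$. The augmentation of $\theta$ is the Euler characteristic $1+\chi(J_U)$. So $v=\chi(J_U)-\chi(J)$ restricts to the unit $c$ on $HP^1$, and (I2) gives $F^0(BSL_2)=F^0[[v]]$.

The Euler characteristic of an invertible object has square 1. Hence $v^2+2\chi(J)v=0$. The coefficient of $v^2$ shows that $1=0$ in $F^0$. ∎

Let $\mathcal I$ be the fibre of $\mathcal A^-\to\mathbf 1$. It is an $\mathcal A^+$-module. Put $M=p_\#\mathcal I$, the fibre of $BN_+\to\mathcal B_+$. By Lemma 3.2,

$$M[b^{-1}]\simeq E^-.\tag{6}$$

## 4. A splitting principle

Let $\beta$ be the composite $J\to Q_+\to\mathcal A^-$.

**Proposition 4.1.** The element $\beta$ is invertible in $\mathcal E$.

*Proof.* By Lemma 3.1 we may work in a test category. Let $Z$ be the pullback of $\mathcal P^-\to BSL_2$ to $\Sigma SL_2$. It is the homotopy pushout of
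$$Q\xleftarrow{\ \mathrm{act}\ }Q\times SL_2\xrightarrow{\ \mathrm{pr}\ }Q .$$
Collapsing the left copy of $Q$ gives a cofibre sequence

$$Q_+\to Z_+\to Q_+\wedge\Sigma SL_2=Q_+\wedge T^2.\tag{7}$$

By construction, $\gamma$ lifts to a map $\gamma_Z:T^2\to Z_+$. The transfer is compatible with restriction to the two cones of $\Sigma SL_2$. So the image of $\gamma_Z$ in $Q_+\wedge T^2$ is $\gamma'=\mathrm{tr}_Q\wedge T^2$.

Let $K^1$ be the norm-one torus of $K$, and let $\Sigma K^1\to\mathcal P^+$ be the clutching map. A point $x$ of $Q$ is an embedding of $K$ into $2\times2$ matrices. For $t\in K^1$, the element $x(t)\in SL_2$ fixes $x$. Hence
$$w:Q\times K^1\to Q\times SL_2,\qquad(x,t)\mapsto(x,x(t))$$
induces a map $Q\times\Sigma K^1\to Z$. Its composite to $\mathcal P^-$ is the tensor product. Restricting to a stable summand gives $\kappa:J\wedge\Sigma K^1\to Z_+$, whose image in $\mathcal A$ is a multiple of $\beta$. Its image $\kappa'$ in $Q_+\wedge T^2$ is induced by $\Sigma w$.

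*Claim: $\gamma'=\kappa'\nu$ for some $\nu:T^2\to J\wedge\Sigma K^1$.*

Granting the claim, (7) shows that $\gamma_Z-\kappa\nu$ factors through $Q_+=\mathbf 1\oplus J$. Here we split $Q_+$ by a rational point, with class $y_0$ in $\mathcal A$. Taking augmentations identifies the first component as $c$. So $\gamma-cy_0$ is a multiple of $\beta$. By Lemma 3.2 it is a unit of $\mathcal E$, and hence so is $\beta$.

*Proof of the claim in case (a).* Here $J\wedge\Sigma K^1=T\wedge T$. By (I1), $\gamma'$ and $\kappa'$ lie in $\pi_{0,0}(\mathbb P^1_+)=GW(k)$. On this group the boundary map of (7) is given by the orbit map $SL_2\to\mathbb P^1$, which is $\eta$. Both elements lift to $Z_+$, so both lie in $\mathbb Zh$.

The rank of $\kappa'$ is computed by the second Chern class. The symplectic plane on $Q\times\Sigma K^1\simeq\mathbb P^1\times\mathbb P^1$ is $\ell\oplus\ell^{-1}$, with $\ell$ of bidegree $(\pm1,\pm1)$. Its $c_2$ has degree $\pm2$. Thus $\kappa'=\pm h$, and the claim follows.

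*Proof of the claim in case (b).* Write $\{s\}:\mathbf 1\to\mathbb G_{m+}$ for the map given by a point $s$. Split $\mathbb G_{m+}=\mathbf 1\oplus\mathbb G_m$ using $\{1\}$. By (I1), the trace of the diagonal has components $1-\langle-1\rangle$ and $[-1]$. That is,

$$\mathrm{tr}_Q=\{-1\}-\langle-1\rangle\{1\}.\tag{8}$$

In characteristic 2 this vanishes, and we take $\nu=0$.

Otherwise write $K=k[z]/(z^2-d)$. The map $\mathbb G_m\to Q$ sends $s$ to the embedding $x_s$ with $x_s(z)=\begin{pmatrix}0&d/s\\ s&0\end{pmatrix}$. Identify $SL_2\simeq\mathbb A^2\smallsetminus0$ by the first column. Then
$$w(s,\,t_1+t_2z)=\big(s,\,(t_1,st_2)\big).$$
So $w$ is the inclusion $w_0:K^1\to\mathbb A^2\smallsetminus0$, followed by $\mathrm{diag}(1,s)$. Stably, the second map is multiplication by $\langle s\rangle$ on $\mathbb G_{m+}$.

To compute $w_0$, collapse onto the divisor $t_2=0$:
$$(\mathbb A^2\smallsetminus0)_+\to\mathbb G_{m+}\wedge T\to\mathbb G_m\wedge T .$$
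This is an equivalence on the reduced summand. The curve $K^1$ meets the divisor transversally in $t_1=\pm1$, and the point $1$ contributes zero. So $w_0$ is $[-1]$ times the collapse $K^1\to T$ at the point $-1$. That collapse is an equivalence in $\mathcal C_K$, because $K^1\cong\mathbb P^1\smallsetminus Y$.

Up to an equivalence of its source, $\kappa'$ is therefore obtained from $\{-1\}-\{1\}$ by multiplying by $\langle s\rangle$. This gives $\langle-1\rangle\{-1\}-\{1\}$, which is $\langle-1\rangle$ times (8). ∎

Let $y\in\mathcal E^0(\mathcal P^-)$ be the tautological class. Conjugation $L\mapsto\bar L$ is an involution $\tau$ of $\mathcal P^-$ over $BSL_2\times\mathcal B$, and $\tau^*y=y^{-1}$.

**Proposition 4.2.** Let $F$ be a commutative $\mathcal E$-algebra. Then $F^{**}(\mathcal P^-)$ is free over $F^{**}(BSL_2\times\mathcal B)$ on $1,y$. For every class $x\in F^{**}(\mathcal P^-)$,
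$$q^*\mathrm{tr}_q^*(x)=x+\tau^*x .$$
Both statements also hold after base change of $q$. In particular $q^*\theta=y+y^{-1}$.

*Proof.* By Proposition 4.1, the map $(1,y):F\oplus F\to q_*q^*F$ is an equivalence where $U$ is trivial, hence everywhere. By the definition of the transfer, $\mathrm{tr}_q^*(x)$ is the trace of multiplication by $x$ on this free module. So it suffices to prove $y+y^{-1}=\theta$ for $F=\mathcal E$.

Cayley–Hamilton gives $y^2-\theta y+n=0$, where $n$ is the norm of $y$. Applying $\tau^*$ and multiplying by $y^2$ gives $ny^2-\theta y+1=0$. Comparing the two equations, we get $n^2=1$ and $(n-1)\theta=0$. We must show that $n=1$.

Using (5), write $\theta=\theta_0+\bar\theta$ and $n-1=\sum a_i\bar\theta^i$. Then
$$\theta_0a_0=0,\qquad a_i=-\theta_0a_{i+1}.$$
So each $a_i$ is killed by some power of $\theta_0$ and is divisible by every power of $\theta_0$. Hence $a_ia_j=0$ for all $i,j$, and $(n-1)^2=0$. Together with $n^2=1$, this gives $2a_i=0$ for all $i$. It now suffices to show that $\theta_0^m\in2\Lambda^0$ for some $m$, because then $a_i=\pm\theta_0^ma_{i+m}=0$.

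The total space of $Q\to\mathcal B$ is the quasi-compact scheme $SL_2/N$, and $\Lambda^0$ injects into $\mathcal E^0(Q)$. Let $g\in\Lambda^0$ be the class of the hermitian line $(K,-1)$, so that $g^2=1$. Zariski locally on $Q$ we have $L\cong(K,u)$ with $\bar u=-u$. Therefore
$$L^2\cong(K,-u\bar u)\cong(K,-1).$$
So $y^2-g$ vanishes on a finite open cover of $Q$, and hence is nilpotent.

On $Q$ we have $\theta_0=y+n_0y^{-1}$, where $n_0=1+a_0$ has square 1. Thus $\theta_0^2-2(g+n_0)$ is nilpotent in $\Lambda^0$, and some power of $\theta_0$ lies in $2\Lambda^0$. ∎

**Corollary 4.3.** Let $F$ be a commutative $\mathcal E$-algebra.

1. For $\phi\in(p_*F)^{**}(BSL_2)$, we have $b^*q^*\phi=q^*D\phi$ in $F^{**}(\mathcal P^-)$.
2. The map $[BSL_2,p_*F]\to[\mathcal I,F]$ induced by $q$ is injective in all bidegrees.
3. In $\Lambda^0(BSL_2^3)$, we have $\theta(U_1\otimes U_2\otimes U_3)=\theta(U_1)\theta(U_2)\theta(U_3)$.
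4. Every $\Lambda$-module is $KQ$-local.

*Proof.* (1) By definition, $b^*q^*\phi$ is obtained from $\phi(\pi(L_1L_2L))$ by transferring in $L_1$ and $L_2$ and restricting to $HP^1\wedge HP^1$. By Proposition 4.2, the double transfer pulls back along $q\times q\times\mathrm{id}$ to
$$\sum\phi\big(\pi(L_1^{\pm1}L_2^{\pm1}L)\big),$$
a sum of four terms. By (3), $\phi(U_1\otimes U_2\otimes\pi L)$ has the same pullback. Since this pullback map is injective, the two classes agree.

(2) By Proposition 4.2, the target is $F^{**}(\mathcal P^-)/F^{**}(\mathcal B)$ and $q^*$ is injective.

(3) By (3), both sides pull back to $\prod_i(y_i+y_i^{-1})$.

(4) Part 3 gives $D\theta=b\theta$. By Lemma 2.1, the classes $\gamma^{-2n-1}\hat\theta$ are compatible with $\sigma$. By (I4) they extend to a map $KQ\to\Lambda$, which preserves the unit by (2). Hence any $\Lambda$-module $W$ is a retract of $KQ\wedge W$. ∎

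## 5. Comparing $BN$ with $BSL_2$

The map $\pi:BN\to BSL_2$ induces a map $\pi:M\to BSL_2$ to the reduced suspension spectrum.

**Proposition 5.1.** The map $\pi:M\to BSL_2$ becomes an equivalence after each of the following operations: pulling back to $\mathbb F_2$, inverting $\eta$, and smashing with $KQ$.

*Proof.* We may work over a field $k$. Let $\mathbb P\to BSL_2$ be the $\mathbb P^2$-bundle of lines $\ell\subset\operatorname{End}(U)/\mathcal O$. Sending $K\subset\operatorname{End}(U)$ to $K/\mathcal O$ identifies $BN$ with the open substack of $\mathbb P$ on which the discriminant $\delta=\mathrm{Tr}^2-4\det:\ell^2\to\mathcal O$ is invertible.

*Characteristic 2.* Here $\delta=\mathrm{Tr}^2$, so $BN\to BSL_2$ is a Zariski-locally trivial $\mathbb A^2$-bundle. Also $\mathcal B=[\mathbb G_a/\mathbb G_a]$ by Artin–Schreier theory, so $\mathcal B$ is motivically contractible. Hence $\pi$ is an equivalence.

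From now on let $\operatorname{char}k\ne2$. The zero locus of $\delta$ is the smooth conic $\mathbb D\cong\mathbb P(U)$, which is motivically $B\mathbb G_m$. The pair $(\ell,\delta)$ defines a map $\mathbb P\to[\mathbb A^1/\mathbb G_m]\simeq B\mathbb G_m$, for the action of weight 2. It is transverse to the origin, and the complement of the origin is $B\mu_2=\mathcal B$. Purity gives a map of cofibre sequences

$$\begin{array}{ccccc}
BN_+&\to&\mathbb P_+&\to&\mathrm{Th}_{\mathbb D}(\ell^{-2})\\
\downarrow&&\downarrow&&\downarrow\\
\mathcal B_+&\to&B\mathbb G_{m+}&\to&\mathrm{Th}_{B\mathbb G_m}(\ell^{-2}).
\end{array}\tag{9}$$

*Inverting $\eta$.* The Thom spectrum of a vector bundle of odd degree on $\mathbb P^1$ is a shift of the cone of $\eta$, since its clutching function acts by $\langle t\rangle=1+\eta[t]$. By purity, $\mathbb P^{2n}/\mathbb P^{2n-2}\simeq\mathrm{Th}_{\mathbb P^1}(\mathcal O(1)^{\oplus(2n-1)})$. This bundle has odd degree, also after adding a line bundle of even degree.

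So after inverting $\eta$, the spaces $\mathbb P^2$ and $B\mathbb G_m$ become points, and the Thom spectrum of a square line bundle on $B\mathbb G_m$ becomes that of a fibre. Hence the right vertical map in (9) becomes an equivalence, as do $\mathbb P_+\to BSL_{2+}$ and $B\mathbb G_{m+}\to\mathbf 1$. Taking vertical fibres in (9) shows that $\pi[\eta^{-1}]$ is an equivalence.

*Smashing with $KQ$.* By the previous step, it remains to treat $KQ/\eta=KGL$. Let $W$ be a $KGL$-module. Write $W(\mathcal X)$ for the spectrum of maps $\mathcal X_+\to W$, and put $W_*=\pi_*W(k)$. It suffices to show that
$$C_0=\operatorname{cofib}\big(W(k)\to W(\mathcal B)\big)\longrightarrow C_1=\operatorname{cofib}\big(W(BSL_2)\to W(BN)\big)$$
is an equivalence.

By the projective bundle formula, $W(\mathbb P)\simeq W(BSL_2)^3$ with basis $1,\ 1-\ell,\ 1-\ell^2$. The complexes $\ell^2\to\mathcal O$ and $\ell\otimes U\to U$ resolve line bundles of degrees 0 and 1 on $\mathbb P(U)$. They therefore give a basis for cohomology with supports in $\mathbb D$. Their classes on $\mathbb P$ are $1-\ell^2$ and $[U](1-\ell)$. So (9) gives cofibre sequences
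$$W(BSL_2)\xrightarrow{[U]}W(BSL_2)\xrightarrow{1-\ell}C_1,\qquad W(B\mathbb G_m)\xrightarrow{1+\ell}W(B\mathbb G_m)\xrightarrow{1-\ell}C_0 .$$

In both sequences, the first map is multiplication by $2+v$ on $W_*[[v]]$, with $v=[U]-2$ and $v=\ell-1$ respectively. Its kernel and cokernel are derived $v$-complete, and $v$ acts on them as $-2$. Thus $C_0$ and $C_1$ are 2-complete.

The homotopy groups of the cofibre of $1-\ell:W(k)\to C_j$ are built from the kernel and cokernel of $(a_i)\mapsto(a_i+2a_{i+1})$ on $\prod W_*$. These are $\lim$ and $\lim^1$ of $W_*$ along $-2$, so 2 is invertible on them. Hence the compatible maps $W(k)\to C_0$ and $W(k)\to C_1$ are both 2-completions, and $C_0\simeq C_1$. ∎

## 6. Proofs of Theorems A and B

**Lemma 6.1.** Let $F=\mathcal E\wedge p^*KQ$. Then $\pi_{4i,2i}KQ\to\pi_{4i,2i}\,p_*F$ is injective for all $i$.

*Proof.* Pull back to the point of $\mathcal B$ given by $K=k[z]/(z^2+1)$, where $k=\mathbb C$ or $\mathbb R$. Then apply the corresponding Betti realization $r$.

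We have $Q(\mathbb C)\simeq S^2$ and $Q(\mathbb R)\simeq S^0$. In both cases each component of $r\mathcal P^-=Q(k)_{hSL_2(k)}$ is a $\mathbb{CP}^\infty$. So $H_*(r\mathcal P;\mathbb Q)$ is a commutative Hopf algebra concentrated in even degrees. By Cartier's theorem it is reduced.

The composite $T^2\xrightarrow{\gamma_Z}Z_+\to\Sigma SL_2$ is $\chi(Q)$, which realizes to 2. So $\gamma$ has nonzero image in $H_*(BSL_2(k);\mathbb Q)$. It is therefore not nilpotent in $H_*(r\mathcal P;\mathbb Q)$, and $H_*(r\mathcal E;\mathbb Q)\neq0$.

By the Künneth formula, $H_*(rKQ;\mathbb Q)$ injects into $H_*(rF;\mathbb Q)$. Now use (I3). The complex realization detects the rank, through $KQ\to KGL$. The remaining classes are multiples of $(1-\langle-1\rangle)\alpha^j$. The real realization detects these, because it sends $\langle-1\rangle$ to $-1$ and $rKQ$ is rationally nonzero. ∎

**Lemma 6.2.** For $\phi\in KQ^{4i,2i}(BSL_2)$, we have $b^*\pi^*\phi=\pi^*D\phi$ in the $KQ$-cohomology of $M$.

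*Proof.* Take $F$ as in Lemma 6.1. In bidegrees $(4j,2j)$, consider the maps
$$[BSL_2,KQ]\xrightarrow{\pi^*}[M,KQ]=[\mathcal I,p^*KQ]\to[\mathcal I,F].$$
The first is bijective by Proposition 5.1. The composite is injective by (I2), Lemma 6.1 and Corollary 4.3(2). So the second map is injective. It commutes with $b^*$, and the identity holds in its target by Corollary 4.3(1). ∎

**Proof of Theorem A.** By Lemma 6.2, the maps $\bar\phi_n\pi:T^{-4n}\wedge M\to\mathbf{KSp}$ are compatible with $b$. Using (6), they extend to a map
$$\epsilon:E^-\to\mathbf{KSp}.$$
The target is $KQ$-local, and so is the source by Corollary 4.3(4). It therefore suffices to show that $KQ\wedge\epsilon$ is an equivalence. For the rest of this proof, smash all objects with $KQ$, work with $KQ$-linear maps, and omit shifts.

Let $i:BSL_{2+}\to G$ classify $U$. Let $\varrho:G\to BSL_{2+}$ be the additive extension of the identity of $BSL_{2+}$. Then $\hat\phi=\phi\varrho$ for every $\phi$. Lemma 2.1, applied to the identity of $G$, gives
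$$\sigma=\sigma i\varrho .$$

Put $d=\varrho\sigma i$. Then $\phi d=D\phi$. The additive extension of the class $1$ is half the rank, so $D1=0$. Hence $d$ takes values in the reduced summand $BSL_2$.

The modules $M$ and $BSL_2$ are free on generators of bidegrees $(4j,2j)$. Applying Lemma 6.2 to the coordinates of $BSL_2$ gives $\pi b=d\pi$.

Let $X$ be a compact $KQ$-module. By Proposition 5.1 and the two preceding paragraphs, $[X,\epsilon]$ is the map
$$\operatorname{colim}_d\,[X,BSL_{2+}]\to\operatorname{colim}_\sigma\,[X,G]$$
induced by the maps $\iota_ni$. It is surjective, because
$$\iota_n=\iota_{n+1}\sigma=\iota_{n+1}\sigma i\varrho=\iota_ni\varrho .$$
It is injective, because $\sigma^mix=0$ with $m\geq1$ implies $d^mx=\varrho\sigma^mix=0$.

So $\epsilon$ is an equivalence, and $E^+\simeq T^{-2}\wedge E^-\simeq KQ$. ∎

The construction of $\epsilon$ has the following consequence.

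**(∗)** Every map from a compact spectrum to $\mathbf{KSp}$ factors through $\bar\phi_n:T^{-4n}\wedge HP^m\to\mathbf{KSp}$ for some $n$ and $m$.

**Proof of Theorem B.** By (1), $\mathbf{KSp}$ is a sequential colimit of compact spectra $X_j$. By (∗), each map $X_j\to\mathbf{KSp}$ factors through some $H_j=T^{-4n_j}\wedge HP^{m_j}$. By compactness, $H_j\to\mathbf{KSp}$ factors through some $X_{j'}$. For $j'$ large, the composite $X_j\to X_{j'}$ is the transition map. After passing to a subsequence the two sequences interleave, so they have the same colimit. This proves part 1.

For part 2, transport the self-map $b$ of $M$ along the equivalences of Proposition 5.1, and use (6) and Theorem A. ∎

## 7. Proof of Theorem C

**The norm map.** The diagonal $\Delta:\mathcal B\to\mathcal B\times\mathcal B$ is an étale double cover. Its transfer gives a natural $SH(\mathbb Z)$-linear map
$$p^*p_\#W\simeq\mathrm{pr}_{2\#}\mathrm{pr}_1^*W\to\mathrm{pr}_{2\#}(\Delta_\#\mathbf 1\wedge\mathrm{pr}_1^*W)\simeq W.$$
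Its adjoint is the norm $\mathrm{Nm}:p_\#W\to p_*W$. For $W=\mathcal E$, this is a graded $\Lambda$-linear map $E\to\Lambda$.

For $W=\mathcal A^-$, the displayed map is the transfer of the double cover $\mathcal P^-\to\mathcal P^-\times\mathcal B$, whose deck transformation is $\tau$. A double cover splits over itself. So the composite $\mathcal A^-\to p^*p_\#\mathcal A^-\to\mathcal A^-$ is $1+\tau$.

Define $s=\gamma^{-1}\,\mathrm{Nm}\circ\epsilon^{-1}:KQ\to\Lambda^+$. By the definition of $\epsilon$, the image of $s\bar\phi_n$ in $[\mathcal I,\mathcal E]$ is
$$\gamma^{-2n-1}(y+\tau^*y)=\gamma^{-2n-1}q^*\theta .$$
Corollary 4.3(2) now gives

$$s\bar\phi_n=\gamma^{-2n-1}\bar\theta.\tag{10}$$

Taking $n=0$ and restricting to $HP^1$ gives $s(1)=1$. So the $\Lambda$-linear map $\mathrm{Nm}$ hits a unit and has a section. Hence $s$ has a section $s'$.

**Multiplicativity on compact spectra.** The virtual bundle $V=(U_1-H)(U_2-H)(U_3-H)$ has rank zero. By (2), (10) and Corollary 4.3(3),
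$$s(\bar\phi_l\times\bar\phi_m\times\bar\phi_0)=s\big(\bar\phi_{l+m+1}(V)\big)=\gamma^{-2l-2m-3}\theta(V)=s\bar\phi_l\times s\bar\phi_m\times s\bar\phi_0 .$$
Restricting the third factor to $HP^1$ gives $s(\bar\phi_l\times\bar\phi_m)=s\bar\phi_l\times s\bar\phi_m$. By (∗), $s$ preserves external products of cohomology classes of all compact spectra.

**The map $s$ is an equivalence.** The group $\pi_{0,0}KQ$ comes from the sphere, so $s$ is injective on it by Lemma 6.1. A nonzero element of $\pi_{4,2}KQ$ has nonzero square, by (I3). By multiplicativity and periodicity, $s$ is injective on every $\pi_{4i,2i}KQ$.

By (10), $s$ takes the orientation $\bar\phi_0$ to the orientation $\gamma^{-1}\bar\theta$. So it acts coefficientwise on power series, and it is injective on $KQ^{4i,2i}(HP^m)$.

Since $s(s's\bar\phi_n)=s\bar\phi_n$, we get $s's\bar\phi_n=\bar\phi_n$ on each $HP^m$. By (∗), $s's$ is the identity on the cohomology of every compact spectrum. Hence $s$ is an equivalence, and so is $\mathrm{Nm}$.

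**The map $s$ is a ring map.** We have shown that the two maps $KQ\wedge KQ\to\Lambda^+$ in question agree on compact spectra. By Theorem B(1), their difference lies in
$$\lim_j{}^{1}\,[\Sigma T^{-4}\wedge H_j\wedge H_j,\ \Lambda^+].$$
Since $\Lambda^+\simeq KQ$, (I2) and (I3) show that the groups in this tower are finite. So the $\lim^1$ term vanishes. ∎
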